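\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\divergenz}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\into}{\int_\Omega}
\newcommand{\one}{\mathbf{1}}

\title[The exact continuity threshold for variable exponents]{The exact continuity threshold for a priori bounds and uniqueness in parabolic equations with variable exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

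\begin{abstract}
We determine how much continuity an exponent $p(t,x)$ must have for weak solutions of parabolic problems with $p(t,x)$-growth to be bounded. Let $\omega$ be a modulus of continuity of $\log p$ in space. If $\int_0^1r^{\omega(r)-1}dr=\infty$, then global a priori bounds hold for quasilinear problems with nonlinear boundary condition, and the $p(t,x)$-Laplace flow is well posed and satisfies the energy equality. In time, $p$ only has to be measurable. For every concave $\omega$ for which the integral converges, we construct an exponent close to $2$, with modulus $\omega$ in space and time, such that the flow has an unbounded solution with zero data. The main tool is a Lipschitz truncation that is the gradient of a convex functional.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Om\subset\R^N$, $N\ge2$, be a bounded domain with Lipschitz boundary $\Gamma$ and outer normal $\nu$. For $T>0$ put $Q_T=(0,T)\times\Om$ and $\Gamma_T=(0,T)\times\Gamma$. We study the problem
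\begin{equation}\label{problem}
\begin{aligned}
u_t-\divergenz\mathcal A(t,x,u,\nabla u)&=\mathcal B(t,x,u,\nabla u)&&\text{in }Q_T,\\
\mathcal A(t,x,u,\nabla u)\cdot\nu&=\mathcal C(t,x,u)&&\text{on }\Gamma_T,\\
u(0,\cdot)&=u_0&&\text{in }\Om,
\end{aligned}
\end{equation}
where $u_0\in L^2(\Om)$ and the nonlinearities have $p(t,x)$-growth. The model is
\begin{equation}\label{model}
u_t=\divergenz\mathbf a(\nabla u)\ \text{ in }Q_T,\qquad \mathbf a(\nabla u)\cdot\nu=0\ \text{ on }\Gamma_T,\qquad u(0,\cdot)=u_0,
\end{equation}
with $\mathbf a(\xi)=|\xi|^{p(t,x)-2}\xi$.

Winkert and Zacher \cite{WZ} proved global a priori bounds for \eqref{problem} in two situations: when $p$ is log-H\"older continuous in $(t,x)$, and when $p$ is continuous and independent of $t$. They observed that log-H\"older continuity is used only to regularize the weak formulation in time. One may therefore expect that continuity of $p$ always suffices. We show that it does not, and we find the exact condition. The same condition decides uniqueness and the energy equality.

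The exponent $p:[0,T]\times\overline\Om\to[p^-,p^+]$, with $1<p^-\le p^+<\infty$, is assumed measurable in $t$. We usually omit the arguments of exponents and write $p'=p/(p-1)$. Our hypotheses are the following.

\begin{enumerate}[leftmargin=0.9cm]
\item[(H)] $\mathcal A,\mathcal B,\mathcal C$ are Carath\'eodory functions, and for some $\Lambda\ge1$
\begin{align*}
\text{(H1)}\quad&|\mathcal A(t,x,s,\xi)|\le\Lambda\big(|\xi|^{p-1}+|s|^{q_1(p-1)/p}+1\big),\\
\text{(H2)}\quad&\mathcal A(t,x,s,\xi)\cdot\xi\ge\Lambda^{-1}|\xi|^p-\Lambda\big(|s|^{q_1}+1\big),\\
\text{(H3)}\quad&|\mathcal B(t,x,s,\xi)|\le\Lambda\big(|\xi|^{p(q_1-1)/q_1}+|s|^{q_1-1}+1\big),\\
\text{(H4)}\quad&|\mathcal C(t,x,s)|\le\Lambda\big(|s|^{q_2-1}+1\big).
\end{align*}
Here $q_1,q_2$ are measurable and, for some $\delta>0$,
\[
p\le q_1\le p\tfrac{N+2}N-\delta\ \text{ in }Q_T,\qquad p\le q_2\le p\tfrac{N+2}N-\tfrac2N-\delta\ \text{ on }\Gamma_T .
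\]
\item[(O)] There is a nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ with
\begin{equation}\label{modulus}
|\log p(t,x)-\log p(t,y)|\le\omega(|x-y|)\quad\text{for all }t\in[0,T],\ x,y\in\overline\Om,
\end{equation}
which satisfies the Osgood type condition
\begin{equation}\label{osgood}
\int_0^1r^{\omega(r)-1}\,dr=\infty .
\end{equation}
\end{enumerate}
For continuous exponents, (H) is the structure condition of \cite{WZ}. Every log-H\"older continuous exponent satisfies (O). Set
\begin{align*}
\mathcal W&=\big\{u\in C([0,T];L^2(\Om))\cap L^1(0,T;W^{1,1}(\Om)):|\nabla u|^p\in L^1(Q_T)\big\},\\
\mathcal V&=\big\{\ph\in\mathcal W:\ph_t\in L^2(Q_T)\big\}.
\end{align*}
We call $u\in\mathcal W$ a {\bf weak solution} ({\bf subsolution}, {\bf supersolution}) of \eqref{problem} if
\begin{equation}\label{weak}
-\into u_0\,\ph(0)\,dx+\int_{Q_T}\big(\mathcal A\cdot\nabla\ph-u\ph_t\big)\,dxdt
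=(\le,\ge)\int_{Q_T}\mathcal B\ph\,dxdt+\int_{\Gamma_T}\mathcal C\ph\,d\sigma dt
\end{equation}
for all Lipschitz functions $\ph\ge0$ with $\ph(T)=0$. A weak solution is a {\bf $\mathcal V$-solution} if the equality holds for all $\ph\in\mathcal V$ with $\ph(T)=0$. This stronger notion is the one used in \cite{WZ}. Our positive results hold for the weaker notion, and our counterexamples for the stronger one.

\begin{theorem}\label{thm:bound}
Assume {\rm(H)} and {\rm(O)}. There are positive constants $\beta=\beta(N,p^+,\delta)$ and $C=C(N,\Om,p^\pm,\omega,\delta,\Lambda)$ with the following properties.
\begin{enumerate}[leftmargin=0.9cm]
\item[(A)] If $u$ is a weak subsolution of \eqref{problem} and $u_0$ is bounded above, then, a.e.\ in $Q_T$ and a.e.\ on $\Gamma_T$,
\[
u\le\max\bigg\{4\esssup_\Om u_0,\ C\Big(1+\int_{Q_T}u_+^{q_1}\,dxdt+\int_{\Gamma_T}u_+^{q_2}\,d\sigma dt\Big)^\beta\bigg\}<\infty .
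\]
\item[(B)] If $u$ is a weak supersolution of \eqref{problem} and $u_0$ is bounded below, the same estimate holds with $-u,-u_0$ in place of $u,u_0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:wellposed}
Assume {\rm(O)}. For each $u_0\in L^2(\Om)$, problem \eqref{model} has exactly one weak solution. It is a $\mathcal V$-solution and satisfies the energy equality
\begin{equation}\label{energy}
\frac12\|u(\tau)\|_2^2+\int_0^\tau\!\!\into|\nabla u|^p\,dxdt=\frac12\|u_0\|_2^2,\qquad0\le\tau\le T .
\end{equation}
Solutions with ordered initial values are ordered. In particular $\|u\|_\infty\le\|u_0\|_\infty$.
\end{theorem}

By a \emph{concave modulus} we mean a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. The next result shows that \eqref{osgood} cannot be weakened.

\begin{theorem}\label{thm:counter}
Let $\omega$ be a concave modulus for which \eqref{osgood} fails. Let $T,\eps>0$ and $\Om=D\times(0,1)^{N-2}$, where $D$ is the unit disc. Then there is $p\in C(\overline Q_T)$ with $|p-2|\le\eps$ and
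\begin{equation}\label{joint}
|\log p(t,x)-\log p(t',x')|\le\omega\big(|t-t'|+|x-x'|\big)
\end{equation}
such that the following holds.
\begin{enumerate}[leftmargin=0.9cm]
\item[(A)] Problem \eqref{model} with $u_0=0$ has a $\mathcal V$-solution that is not essentially bounded.
\item[(B)] For some $u_0\in C^\infty(\overline\Om)$, problem \eqref{model} has two different $\mathcal V$-solutions, both satisfying \eqref{energy}.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Fix $N\ge2$ and a concave modulus $\omega$. Each of the following statements, required for all $\Om$, $T$ and all exponents satisfying \eqref{modulus}, is equivalent to \eqref{osgood}.
\begin{enumerate}[leftmargin=0.9cm]
\item[(i)] Weak solutions of \eqref{model} with bounded initial value are bounded.
\item[(ii)] Weak solutions of \eqref{model} are unique.
\item[(iii)] Weak solutions of \eqref{model} satisfy \eqref{energy}.
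\item[(iv)] If $p=p(x)$, then $C^\infty(\overline\Om)$ is dense in $W^{1,p(\cdot)}(\Om)$.
\end{enumerate}
The equivalence remains true if only $\mathcal V$-solutions and exponents satisfying \eqref{joint} are considered.
\end{corollary}

For example, if
\[
\omega(r)=k\,\frac{\log\log(1/r)}{\log(1/r)}\quad\text{for small }r,
\]
then each of (i)--(iv) holds if and only if $k\le1$, in every dimension. Our counterexamples have $p$ close to $2$. We do not claim that \eqref{osgood} is also optimal within every prescribed range $[p^-,p^+]$.

Let us compare these results with earlier work. Alkhutov--Zhikov \cite{AZ10} constructed solutions of the $p(t,x)$-Laplace flow for measurable exponents. Uniqueness and the energy equality were obtained under log-H\"older continuity in $(t,x)$ by Diening--N\"agele--R\r u\v zi\v cka \cite{DNR} and Alkhutov--Zhikov \cite{AZ14}; see Chlebicka--Gwiazda--Zatorska-Goldstein \cite{CGZ} for Musielak--Orlicz growth. Bul\'{\i}\v cek--Gwiazda--Skrzeczkowski \cite{BGS21} showed that well-posedness of the Dirichlet problem needs no continuity in time, provided $p$ is log-H\"older continuous in space. Recent local bounds for doubly nonlinear equations with variable exponents are due to Ciani--Savchenko--Skrypnik--Zozulia \cite{CSSZ}. We know of no earlier result giving the energy equality for general time-dependent exponents below the log-H\"older threshold.

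In the stationary case, Zhikov \cite{Z04} proved density of smooth functions under the condition $\int_0r^{N\omega_p(r)/p^--1}dr=\infty$, where $\omega_p$ is a modulus of continuity of $p$. Since $\omega_p/p^-$ is a modulus of $\log p$, Corollary \ref{cor} removes the factor $N$ and shows that the resulting criterion is sharp. Saddle point counterexamples to density go back to Zhikov \cite{Z86,Z04}; see also H\"ast\"o \cite{H} and Balci--Diening--Surnachev \cite{BDS}. A different way beyond log-H\"older continuity for elliptic equations, through a Muckenhoupt condition, was found by Adamadze--Balci--Diening \cite{ABD}.

The positive results rest on a chain rule for $u_t$, Theorem \ref{thm:chain}, which also covers general Musielak--Orlicz growth. Instead of mollifying, we test at each time with the $L^2$-projection of $u(t)$ onto a set of uniformly Lipschitz functions. This projection is the gradient of a convex functional, so the time derivative is handled exactly. We prove that it is also a Lipschitz truncation in the sense of Acerbi--Fusco \cite{AF}: it changes $u(t)$ only where a local maximal function of $\nabla u(t)$ is large. In contrast to the parabolic Lipschitz truncations of Kinnunen--Lewis \cite{KL} and Diening--R\r u\v zi\v cka--Wolf \cite{DRW}, no covering by space-time cylinders is involved.

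Several ingredients are borrowed. The projection itself is familiar from sandpile models \cite{AEW}. Selecting a good truncation level by summing over all levels is Zhikov's device \cite{Z04}. Truncating the values of a function in order to obtain dimension-free conditions is an idea used in \cite{BGS22}. The counterexample starts from Zhikov's saddle. A saddle at rest cannot prove Theorem \ref{thm:counter}, because test functions from $\mathcal V$ detect the jump at the saddle point. We set the saddle in motion, and then they no longer do.

Section \ref{sec:prelim} contains the embeddings we need, and Section \ref{sec:proj} the projection and the chain rule. Theorems \ref{thm:bound} and \ref{thm:wellposed} are proved in Section \ref{sec:energy}. Theorem \ref{thm:counter} and Corollary \ref{cor} are proved in Section \ref{sec:counter}.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{DHHR} for the spaces $L^{p(\cdot)}$ and $W^{1,p(\cdot)}$. They are reflexive, the dual of $L^{p(\cdot)}$ is $L^{p'(\cdot)}$, and norm convergence is equivalent to modular convergence. None of this requires continuity of $p$.

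Write $\Om(x,r)=\Om\cap B_r(x)$ and
\[
\mathcal M_\rho g(x)=\sup_{0<r\le\rho}r^{-N}\int_{\Om(x,r)}|g|\,dy .
\]
Since $\Gamma$ is Lipschitz, there are $r_0,c_0>0$ and $\Theta\ge1$ such that, for $x\in\overline\Om$ and $0<r\le r_0$,
\begin{equation}\label{density}
|\Om(x,r)|\ge c_0r^N,\qquad\int_{\Om(x,r)}|f-f_{\Om(x,r)}|\,dy\le Cr\int_{\Om(x,\Theta r)}|\nabla f|\,dy .
\end{equation}
Here $f\in W^{1,1}(\Om)$, and $f_{\Om(x,r)}$ is its mean value. Summing over the radii $2^{-i}r$ gives, at every Lebesgue point $x$ of $f$,
\begin{equation}\label{telescope}
\int_{\Om(x,r)}|f-f(x)|\,dy\le C_0\,r^{N+1}\mathcal M_{\Theta r}(\nabla f)(x),\qquad0<r\le r_0 .
\end{equation}

Put $\theta=(N+2)/N\le2$. On a bounded Lipschitz domain $U$ we have, for $1<s<\infty$, the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\int_U|v|^{s\theta}\,dx\le C(U,s)\int_U\big(|\nabla v|^s+|v|^s\big)\,dx\,\Big(\int_Uv^2\,dx\Big)^{s/N};
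\end{equation}
see \cite[Section 2]{WZ}. For $u\in\mathcal W$ and $k\ge1$ we set $A_k=\{(t,x)\in Q_T:u>k\}$ and
\[
\mathcal E_k=\sup_{0\le t\le T}\into(u-k)_+^2\,dx+\int_{A_k}\big(|\nabla u|^p+u^p\big)\,dxdt .
\]
The next lemma adapts the localization of \cite{WZ} to exponents that are only measurable in time.

\begin{lemma}\label{lem:embed}
Assume {\rm(O)} and the conditions on the exponents in {\rm(H)}. Put $q=\theta p-\delta/2$, and let $u\in\mathcal W$.
\begin{enumerate}[leftmargin=0.9cm]
\item[(1)] $|u|^q\in L^1(Q_T)$ and $|u|^{q_2}\in L^1(\Gamma_T)$.
\item[(2)] For $k'>k\ge1$,
\[
\int_{A_{k'}}u^{q+\delta/4}\,dxdt\le C\Big(\frac{k'}{k'-k}\Big)^{2p^+}\Big(\mathcal E_k^{1+p^-/N}+\mathcal E_k^{1+p^+/N}\Big).
\]
\item[(3)] For $k\ge1$ and $\eta>0$,
\[
\int_{\Gamma_T}u_+^{q_2-1}(u-k)_+\,d\sigma dt\le\int_{A_k}\big(\eta|\nabla u|^p+C_\eta u^q\big)\,dxdt .
\]
\end{enumerate}
The constants depend only on $N,\Om,p^\pm,\omega,\delta$, and in {\rm(3)} on $\eta$.
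\end{lemma}

\begin{proof}
Condition \eqref{osgood} forces $\omega(0+)=0$. Hence we can cover $\Om$ by finitely many Lipschitz subdomains $\Om_j$, whose closures cover $\Gamma$, such that $p(t,\cdot)$ oscillates by at most $\delta/16$ on each $\overline\Om_j$. Rounding down, we find measurable functions $s_j(t)$ with values in the finite set $\{p^-+i\delta/16:i\ge0\}\cap[p^-,p^+]$ such that
\[
s_j(t)\le p(t,x)\le s_j(t)+\delta/8\quad\text{on }\overline\Om_j .
\]
In particular $q+\delta/4\le\theta s_j$ on $\overline\Om_j$, and \eqref{GN} holds on $\Om_j$ for $s=s_j(t)$ with a constant independent of $t$.

By Poincar\'e's inequality, $\|u(t)\|_{W^{1,s_j(t)}(\Om_j)}^{s_j(t)}$ is integrable in $t$. So \eqref{GN} gives $|u|^q\in L^1(Q_T)$.

For (2) let $v=(u-k)_+$. On $A_{k'}$ we have $1\le u\le\frac{k'}{k'-k}v$, so that $u^{q+\delta/4}\le(\frac{k'}{k'-k})^{2p^+}v^{\theta s_j}$ for $x\in\Om_j$. Moreover
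\[
|\nabla v|^{s_j}+v^{s_j}\le(|\nabla u|^p+2u^p)\one_{A_k}.
\]
Apply \eqref{GN} to $v(t)$, integrate in $t$ and sum over $j$.

For (3) put $m=\theta(s_j(t)-1)-\delta/2$. On $\Gamma\cap\overline\Om_j$ we have
\[
0<q_2-1\le\theta(p-1)-\delta\le m,
\]
and on $\Om_j$ we have $mp'\le q$ and $m+1\le q$. The trace inequality in $W^{1,1}(\Om_j)$, applied to $(v+k)^mv$, yields for a.a.\ $t$
\[
\int_{\Gamma\cap\overline\Om_j}u_+^{q_2-1}v\,d\sigma\le C\int_{\Om_j\cap\{u(t)>k\}}\big(u^{m+1}+u^m|\nabla u|\big)\,dx .
\]
Young's inequality now gives (3). Applying (3) with $k=1$ to $\pm u$ proves the second part of (1).
\end{proof}

Since $p\le q_1\le q$, the lemma and (H) show that, for $u\in\mathcal W$,
\begin{equation}\label{integrable}
|\mathcal A|^{p'},\ |\mathcal B|(1+|u|)\in L^1(Q_T),\qquad|\mathcal C|(1+|u|)\in L^1(\Gamma_T).
\end{equation}

\section{Lipschitz projections and a regularized weak formulation}\label{sec:proj}

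For $M,H>0$ let
\[
K=K(M,H)=\big\{w:\overline\Om\to[0,M]\ :\ |w(x)-w(y)|\le H|x-y|\ \text{ for all }x,y\big\}.
\]
This set is convex, and it is compact in $C(\overline\Om)$. Let $P$ be the projection of $L^2(\Om)$ onto $K$. The function $w=Pf$ is characterized in $K$ by
\begin{equation}\label{VI}
\into(f-w)(\tilde w-w)\,dx\le0\quad\text{for all }\tilde w\in K,
\end{equation}
and it is the maximizer in
\[
\Psi(f)=\max_{w\in K}\into\Big(fw-\frac{w^2}2\Big)\,dx .
\]
By compactness and \eqref{VI}, weak convergence $f_n\rightharpoonup f$ in $L^2(\Om)$ implies $Pf_n\to Pf$ uniformly. Without the Lipschitz constraint, $Pf$ and $\Psi(f)$ would be $T_M(f)$ and $\into G_M(f)\,dx$, where
\[
T_M(s)=\min\{s_+,M\},\qquad G_M(s)=\int_0^sT_M(\tau)\,d\tau .
\]
Although $P$ is nonlocal, the constraint has no effect at points around which $f$ is regular enough. This is the key lemma.

\begin{lemma}\label{lem:contact}
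Let $\gamma=17^{-N-1}c_0$ and $4M/H\le r_0$. Suppose that $f\in L^2(\Om)$, $x_0\in\Om$ and $a\in\R$ satisfy
\begin{equation}\label{flat}
\int_{\Om(x_0,r)}|f-a|\,dx\le\gamma Hr^{N+1}\quad\text{for }0<r\le4M/H .
\end{equation}
Then $(Pf)(x_0)=T_M(a)$.
\end{lemma}

\begin{proof}
Put $w=Pf$ and $b=T_M(a)$. By the symmetry $(f,w,a)\mapsto(M-f,M-w,M-a)$ it suffices to exclude $w(x_0)>b$. In that case $b<M$, and so $a\le b$. Define
\[
R=\max\Big\{|y-x_0|:y\in\overline\Om,\ w(y)-b\ge\frac H2|y-x_0|\Big\}.
\]
Then $0<R\le2M/H$. Let
\[
\psi(y)=b+H\big(|y-x_0|-R\big)_+,\qquad h=(w-\psi)_+ .
\]
If $|y-x_0|\ge2R$, then $\psi(y)-b\ge\frac H2|y-x_0|>w(y)-b$. Thus $h$ vanishes outside $B_{2R}(x_0)$. At a point where the maximum defining $R$ is attained we have $h\ge HR/2$, so $m:=\max h\ge HR/2$. Since $h$ is $2H$-Lipschitz, $h\ge m/2$ within distance $R/8$ of a maximum point.

The function $w-h=\min\{w,\psi\}$ belongs to $K$, so \eqref{VI} gives $\into(w-f)h\,dx\le0$. Where $h>0$ we have $h\le w-b$. Therefore
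\[
\frac{m^2}4c_0\Big(\frac R8\Big)^N\le\into h^2\,dx\le\into(w-b)h\,dx\le\into(f-a)h\,dx\le m\gamma H(2R)^{N+1}.
\]
Together with $m\ge HR/2$ this yields $c_0\le16^{N+1}\gamma$, a contradiction.
\end{proof}

Now let $J\in L^1(Q_T;\R^N)$, $f\in L^1(Q_T)$ and $g\in L^1(\Gamma_T)$, and abbreviate
\[
\langle F(t),\ph\rangle=\into\big(f(t)\ph-J(t)\cdot\nabla\ph\big)\,dx+\int_\Gamma g(t)\ph\,d\sigma .
\]
We consider weakly continuous maps $u:[0,T]\to L^2(\Om)$ such that
\begin{equation}\label{evol}
\into\big(u(t_2)-u(t_1)\big)\ph\,dx\le\int_{t_1}^{t_2}\langle F(t),\ph\rangle\,dt
\end{equation}
for all $0\le t_1<t_2\le T$ and all Lipschitz functions $\ph\ge0$ on $\overline\Om$. The regularized weak formulation reads as follows.

\begin{lemma}\label{lem:regular}
Let $u$ satisfy \eqref{evol}, and let $w(t)=Pu(t)$. Then
\[
\Psi(u(t_2))-\Psi(u(t_1))\le\int_{t_1}^{t_2}\langle F(t),w(t)\rangle\,dt .
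\]
If \eqref{evol} always holds with equality, then so does this inequality.
\end{lemma}

\begin{proof}
The definition of $\Psi$ as a maximum gives, for $s<s'$,
\[
\into\big(u(s')-u(s)\big)w(s)\,dx\le\Psi(u(s'))-\Psi(u(s))\le\into\big(u(s')-u(s)\big)w(s')\,dx .
\]
Take a partition $t_1=s_0<\dots<s_n=t_2$. The upper bound and \eqref{evol} yield
\[
\Psi(u(t_2))-\Psi(u(t_1))\le\sum_{i=1}^n\int_{s_{i-1}}^{s_i}\langle F(t),w(s_i)\rangle\,dt .
\]
The map $t\mapsto w(t)$ is continuous into $C(\overline\Om)$ and $|\nabla w|\le H$. Hence $t\mapsto\nabla w(t)$ is weakly$^*$ continuous in $L^\infty$. As the mesh tends to zero, dominated convergence proves the claim. In the case of equality, the lower bound gives the reverse inequality in the same way.
\end{proof}

It remains to send $H\to\infty$. This is the only place where the full strength of \eqref{osgood} is needed, and it costs nothing to treat a general growth function.

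\begin{enumerate}[leftmargin=0.9cm]
\item[(G)] The function $\Phi:Q_T\times[0,\infty)\to[0,\infty)$ is measurable in $(t,x)$, with $\Phi(t,x,0)=0$ and $L^{-1}\le\Phi(t,x,1)\le L$. For $s>0$, the function $s^{-p^-}\Phi(t,x,s)$ is nondecreasing and $s^{-p^+}\Phi(t,x,s)$ is nonincreasing. There are numbers $\lambda_j\ge1$ with $\sum_j1/\lambda_j=\infty$ such that
\begin{equation}\label{balance}
\Phi(t,x,2^j/\lambda_j)\le L\,\Phi(t,y,2^j)\quad\text{whenever }|x-y|\le2^{-j},\ j\ge1 .
\end{equation}
\end{enumerate}
We omit the arguments $(t,x)$ and put $\Phi^*(\tau)=\sup_{s\ge0}(s\tau-\Phi(s))$.

\emph{Under {\rm(O)}, the function $\Phi=s^{p(t,x)}$ satisfies {\rm(G)}}, and $\Phi^*(\tau)\le\tau^{p'}$. Indeed, let $\omega_j=\omega(2^{-j})$ and $\lambda_j=2^{j\omega_j}$. For $|x-y|\le2^{-j}$ we have
\[
(1-\omega_j)p(t,x)\le e^{-\omega_j}p(t,x)\le p(t,y),
\]
which is \eqref{balance}. For $2^{-j}\le r\le2^{1-j}$ we have $r^{\omega(r)}\le2^{\omega(1)}/\lambda_j$. So \eqref{osgood} implies $\sum1/\lambda_j=\infty$.

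\begin{proposition}\label{prop:approx}
Assume {\rm(G)}. Let $u:[0,T]\to L^2(\Om)$ be weakly continuous, with $u\in L^1(0,T;W^{1,1}(\Om))$ and $\Phi(|\nabla u|)\in L^1(Q_T)$. Fix $M>0$, put $H_j=24\Theta M2^j$, and let $w_j(t)$ be the projection of $u(t)$ onto $K(M,H_j)$. Then $w_j\to T_M(u)$ in $L^1(0,T;W^{1,1}(\Om))$. Moreover, for every $J$ with $\Phi^*(|J|)\in L^1(Q_T)$,
\begin{equation}\label{liminf}
\liminf_{j\to\infty}\int_{Q_T}|J|\,|\nabla w_j-\nabla T_M(u)|\,dxdt=0 .
\end{equation}
\end{proposition}

\begin{proof}
Constants may depend on $M$ and on the data in (G), but not on $j$. We consider only $j\ge j_0$, where $4M/H_{j_0}\le r_0$.

{\bf (I) The bad sets.} Let $\rho_j=4\Theta M/H_j=2^{-j}/6$ and
\[
E_j=\big\{(t,x)\in Q_T:\mathcal M_{\rho_j}(\nabla u(t))(x)>\gamma H_j/C_0\big\}.
\]
By \eqref{telescope} and Lemma \ref{lem:contact}, $w_j=T_M(u)$ a.e.\ outside $E_j$. The gradients then also agree a.e.\ outside $E_j$, so
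\begin{equation}\label{difference}
|w_j-T_M(u)|+|\nabla w_j-\nabla T_M(u)|\le\big(C2^j+|\nabla u|\big)\one_{E_j}.
\end{equation}

Fix $t$. Vitali's lemma gives disjoint balls $B_i$ of radii $r_i\le\rho_j$ such that the balls $5B_i$ cover the section $E_j(t)$ and
\[
\int_{\Om\cap B_i}|\nabla u|\,dy>\gamma H_jr_i^N/C_0 .
\]
Let $F_j=\{|\nabla u|>c2^j\}$. If $c>0$ is small, the complement of $F_j$ contributes at most half of the right-hand side. Hence
\[
|5B_i|\le C2^{-j}\int_{B_i\cap F_j(t)}|\nabla u|\,dy .
\]
Summing over $i$ and integrating in $t$, we get
\[
2^j|E_j|\le C\int_{F_j}|\nabla u|\,dxdt\to0 .
\]
With \eqref{difference}, this proves the first assertion.

{\bf (II) Summation over the levels.} Put $h_j=2^j/\lambda_j$. Points $x\in5B_i$ and $y\in B_i$ satisfy $|x-y|\le2^{-j}$. So \eqref{balance} and the same covering give
\[
\int_{E_j}\Phi(h_j)\,dxdt\le C\int_{F_j}2^{-j}\Phi(2^j)|\nabla u|\,dxdt\le C\int_{F_j}\Big(\frac{c2^j}{|\nabla u|}\Big)^{p^--1}\Phi(|\nabla u|)\,dxdt .
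\]
The last step uses the two monotonicity properties of $\Phi$. At each point, the sum over those $j$ with $c2^j<|\nabla u|$ is a geometric series. Since $p^->1$, we conclude
\begin{equation}\label{summable}
\sum_j\int_{E_j}\Phi(h_j)\,dxdt\le C\int_{Q_T}\Phi(|\nabla u|)\,dxdt<\infty .
\end{equation}

{\bf (III) Choice of good levels.} Let $\mathcal J$ be the set of $j\ge j_0$ such that
\[
(4/3)^j/\lambda_j\ge(4/3)^i/\lambda_i\quad\text{for all }j_0\le i\le j .
\]
If $j\ge j_0$ and $i$ is the largest element of $\mathcal J$ with $i\le j$, then $1/\lambda_j\le(3/4)^{j-i}/\lambda_i$. Consequently
\begin{equation}\label{diverge}
\sum_{i\in\mathcal J}\frac1{\lambda_i}\ge\frac14\sum_{j\ge j_0}\frac1{\lambda_j}=\infty .
\end{equation}
For $i\le j$ in $\mathcal J$ we have $h_i\le(2/3)^{j-i}h_j$. Thus any finite sum of numbers $h_j$, $j\in\mathcal J$, is at most three times its largest term. Young's inequality, applied to that term, gives the pointwise bound
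\[
|J|\sum_{j\in\mathcal J}h_j\one_{E_j}\le3\Phi^*(|J|)+3\sum_j\Phi(h_j)\one_{E_j}.
\]
By \eqref{summable} we obtain
\[
\sum_{j\in\mathcal J}\frac1{\lambda_j}\int_{E_j}2^j|J|\,dxdt<\infty .
\]
In view of \eqref{diverge}, the integrals $\int_{E_j}2^j|J|\,dxdt$ tend to zero along a subsequence. Finally, $|J||\nabla u|\in L^1(Q_T)$ and $|E_j|\to0$, so \eqref{liminf} follows from \eqref{difference}.
\end{proof}

\begin{theorem}\label{thm:chain}
Assume {\rm(G)}. Let $u:[0,T]\to L^2(\Om)$ be weakly continuous and satisfy \eqref{evol}. Suppose that $u\in L^1(0,T;W^{1,1}(\Om))$ and $\Phi(|\nabla u|),\Phi^*(|J|)\in L^1(Q_T)$. Then for $k\in\R$, $M>0$ and $0\le t_1<t_2\le T$,
\begin{equation}\label{chainM}
\into G_M(u-k)\,dx\,\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\langle F,T_M(u-k)\rangle\,dt .
\end{equation}
If in addition $f(u-k)_+\in L^1(Q_T)$ and $g(u-k)_+\in L^1(\Gamma_T)$, then
\begin{equation}\label{chain}
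\frac12\into(u-k)_+^2\,dx\,\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\langle F,(u-k)_+\rangle\,dt .
\end{equation}
Both are equalities if \eqref{evol} always holds with equality.
\end{theorem}

\begin{proof}
We may assume $k=0$. Apply Lemma \ref{lem:regular} with $K=K(M,H_j)$, and let $j\to\infty$ along a subsequence realizing \eqref{liminf}.

The sets $K(M,H_j)$ increase, and their union is dense in $\{w\in L^2(\Om):0\le w\le M\}$. Hence $\Psi(u(t))\to\into G_M(u(t))\,dx$ for every $t$. The term containing $J$ converges by \eqref{liminf}. By Proposition \ref{prop:approx} and the trace inequality, $w_j\to T_M(u)$ in measure on $Q_T$ and on $\Gamma_T$. As $0\le w_j\le M$, the terms containing $f$ and $g$ converge too. This proves \eqref{chainM}. Dominated convergence as $M\to\infty$ gives \eqref{chain}.
\end{proof}

\begin{remark}
Condition (G) holds with $\lambda_j=1$ for the double phase function $\Phi=s^{p^-}+a(t,x)s^{p^+}$, if $a\ge0$ is bounded, measurable in $t$ and uniformly $\alpha$-H\"older continuous in $x$, and $p^+\le p^-+\alpha$. So Theorem \ref{thm:chain} applies in this dimension-free range without assuming that $u$ is bounded. For systems, the theorem can be applied to each component.
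\end{remark}

\section{Truncated energy estimates and proofs of Theorems \ref{thm:bound} and \ref{thm:wellposed}}\label{sec:energy}

With the chain rule at hand, we can follow the De Giorgi scheme of \cite{WZ}.

\begin{proposition}\label{prop:energy}
Assume {\rm(H)} and {\rm(O)}. Let $u$ be a weak subsolution of \eqref{problem}, and let $k\ge k_0:=\max\{1,\esssup_\Om u_0\}$. With $q$ as in Lemma \ref{lem:embed},
\[
\mathcal E_k\le CI\quad\text{and}\quad\mathcal E_k\le C\int_{A_k}u^q\,dxdt,\qquad\text{where }I=\int_{Q_T}u_+^{q_1}\,dxdt+\int_{\Gamma_T}u_+^{q_2}\,d\sigma dt .
\]
\end{proposition}

\begin{proof}
Test \eqref{weak} with $\zeta(t)\ph(x)$, where $\zeta$ approximates the indicator function of an interval. This gives $u(0)\le u_0$, and also \eqref{evol} with $J=\mathcal A$, $f=\mathcal B$, $g=\mathcal C$. By \eqref{integrable}, Theorem \ref{thm:chain} applies. For $v=(u-k)_+$ and $\tau\le T$ we obtain
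\[
\frac12\into v(\tau)^2\,dx+\int_0^\tau\!\!\into\mathcal A\cdot\nabla v\,dxdt\le\int_0^\tau\!\!\into\mathcal Bv\,dxdt+\int_0^\tau\!\!\int_\Gamma\mathcal Cv\,d\sigma dt .
\]
Where $u>k\ge1$, conditions (H2)--(H4) and Young's inequality give
\[
\mathcal A\cdot\nabla v-\mathcal Bv\ge\frac1{2\Lambda}|\nabla u|^p-Cu^{q_1},\qquad\mathcal Cv\le Cu^{q_2-1}v .
\]
Since $p\le q_1$, it follows that
\[
\mathcal E_k\le C\int_{A_k}u^{q_1}\,dxdt+C\int_{\Gamma_T}u_+^{q_2-1}v\,d\sigma dt .
\]
This implies the first estimate. For the second, use $q_1\le q$ and Lemma \ref{lem:embed}(3), and absorb the gradient term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Part (B) is part (A) applied to $-u$. For (A), note that $I<\infty$ by Lemma \ref{lem:embed}(1). Let $\kappa\ge2k_0$ and
\[
k_n=\kappa(2-2^{-n}),\qquad Y_n=\int_{A_{k_n}}u^q\,dxdt,\qquad n\ge0 .
\]
Lemma \ref{lem:embed}(2) with $k=k_0$ and $k'=\kappa$, together with $\mathcal E_{k_0}\le CI$, gives
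\begin{equation}\label{Y0}
Y_0\le C(1+I)^{1+p^+/N}.
\end{equation}
Next apply the same lemma with $k=k_n$ and $k'=k_{n+1}$. We have $k'/(k'-k)\le2^{n+2}$, $\mathcal E_{k_n}\le CY_n$ and $Y_n\le Y_0$. Therefore
\[
Y_{n+1}\le\kappa^{-\delta/4}\int_{A_{k_{n+1}}}u^{q+\delta/4}\,dxdt\le C\kappa^{-\delta/4}(1+Y_0)^{p^+/N}4^{p^+n}\,Y_n^{1+1/N}.
\]
If $Y_{n+1}\le Bb^nY_n^{1+1/N}$ with $b>1$, and $Y_0\le B^{-N}b^{-N^2}$, then induction gives $Y_n\le b^{-Nn}Y_0\to0$. By \eqref{Y0}, this smallness condition holds for
\[
\kappa=\max\big\{2k_0,\,C(1+I)^\beta\big\},\qquad\beta=\frac4{N\delta}(1+p^+)\Big(1+\frac{p^+}N\Big),
\]
with $C$ large. Thus $u\le2\kappa$ a.e.\ in $Q_T$. The same bound then holds for the trace on $\Gamma_T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wellposed}]
{\bf (I) Energy equality and uniqueness.} Suppose that in Theorem \ref{thm:chain} we have equality in \eqref{evol}, $g=0$ and $f\in L^2(Q_T)$. Adding \eqref{chain} for $u$ and for $-u$, with $k=0$, we get
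\begin{equation}\label{fullenergy}
\frac12\|u\|_2^2\,\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\into(fu-J\cdot\nabla u)\,dxdt .
\end{equation}
For a weak solution $u$ of \eqref{model} this is \eqref{energy}.

If $\ph\in\mathcal V$, we may also apply \eqref{fullenergy} to $u+\ph$, with $J=\mathbf a(\nabla u)$ and $f=\ph_t$. Subtracting the identities for $\frac12\|u\|_2^2$ and $\frac12\|\ph\|_2^2$ shows that $u$ is a $\mathcal V$-solution.

For two weak solutions $u,\hat u$, apply \eqref{chain} to $u-\hat u$. Since $\mathbf a$ is monotone,
\[
\|(u-\hat u)_+(t)\|_2\le\|(u_0-\hat u_0)_+\|_2 .
\]
This gives comparison and uniqueness. Constants are solutions, so the $L^\infty$-bound follows.

{\bf (II) Existence.} Let $u_n$ be the Galerkin approximation in the space of polynomials of degree at most $n$, starting from the orthogonal projection of $u_0$. It satisfies \eqref{energy} with its own initial value. Along a subsequence we therefore have $u_n(t)\rightharpoonup u(t)$ in $L^2(\Om)$ for every $t$, $\nabla u_n\rightharpoonup\nabla u$ in $L^{p(\cdot)}(Q_T)$, and $\mathbf a(\nabla u_n)\rightharpoonup J$ in $L^{p'(\cdot)}(Q_T)$.

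The limit $u$ is weakly continuous and $u(0)=u_0$. It satisfies \eqref{evol} with equality and $f=g=0$, first for polynomials and then, by approximation, for Lipschitz functions. By \eqref{fullenergy} the norm $\|u(t)\|_2$ is continuous, so $u\in\mathcal W$. Moreover
\[
\limsup_{n\to\infty}\int_{Q_T}\mathbf a(\nabla u_n)\cdot\nabla u_n\,dxdt\le\frac12\|u_0\|_2^2-\frac12\|u(T)\|_2^2=\int_{Q_T}J\cdot\nabla u\,dxdt .
\]
Minty's argument in $L^{p(\cdot)}(Q_T)$ gives $J=\mathbf a(\nabla u)$. Thus \eqref{weak} holds for products $\zeta(t)\ph(x)$, and by approximation for all Lipschitz test functions.
\end{proof}

\section{A moving saddle and proof of Theorem \ref{thm:counter}}\label{sec:counter}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Replacing $\omega$ by $\min\{\omega,\eps/2,1/4\}$, we may assume $\omega\le\min\{\eps/2,1/4\}$. The new function is still a concave modulus, and the integral in \eqref{osgood} is still finite. In steps (I)--(V) we take $N=2$, so that $\Om=D$.

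{\bf (I) The saddle.} Let $(\varrho,\vartheta)$ be polar coordinates. Then $y=(\varrho-\frac12,\vartheta)$ is a smooth chart on $\{|y|\le\frac14\}$. In this chart consider the double cones
\[
S_+=\{2|y_1|\le|y_2|,\ |y|\le\tfrac14\},\qquad S_-=\{|y_2|\le|y_1|,\ |y|\le\tfrac14\},
\]
regarded as subsets of $D$. With $R_t$ the rotation by the angle $t$, define
\[
\bar p(x)=2\exp\Big(\tfrac12\omega\big(\dist(x,S_-)\big)-\tfrac12\omega\big(\dist(x,S_+)\big)\Big),\qquad p(t,x)=\bar p(R_{-t}x).
\]
Since $\omega$ is subadditive, $|\log\bar p(x)-\log\bar p(x')|\le\omega(|x-x'|)$. This implies \eqref{joint}. Also $|p-2|\le\eps$ and $\frac32\le p\le3$.

We claim that
\begin{equation}\label{cones}
\int_{S_-}|y|^{-\bar p}\,dy+\int_{S_+}|y|^{-\bar p'}\,dy<\infty .
\end{equation}
A point of one cone has distance at least $cr$ from the other, where $r=|y|$ and $c\in(0,1)$. Put $\bar\omega=\omega(cr)$. On $S_-$ we have $\bar p\le2e^{-\bar\omega/2}\le2-\bar\omega+\bar\omega^2$. On $S_+$ we have $\bar p\ge2+\bar\omega$, and hence $\bar p'\le2-\bar\omega+\bar\omega^2$. So both integrals are bounded by a multiple of $\int_0^{1/4}r^{\bar\omega-\bar\omega^2}\,dr/r$. Distinguishing whether or not $\bar\omega^2\log(1/r)\le1$, we find
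\[
r^{\bar\omega-\bar\omega^2}\le C(cr)^{\omega(cr)}+\exp\Big(-\tfrac12\sqrt{\log(1/r)}\Big).
\]
Both terms are integrable against $dr/r$, and \eqref{cones} follows.

Let $W=W^{1,\bar p(\cdot)}(D)$, so that $W\subset W^{1,3/2}(D)\subset L^6(D)$. For $v\in W$ and $0<r\le\frac18$ consider the means over two segments in $S_+$,
\[
m_r^\pm(v)=\int_{-1/2}^{1/2}v(rs,\pm r)\,ds,
\]
where $v$ is written in the coordinates $y$. Differentiation in $r$ gives
\begin{equation}\label{means}
|m_r^\pm(v)-m_{r'}^\pm(v)|\le C\int_{S_+\cap\{|y_2|\le r\}}\frac{|\nabla v|}{|y|}\,dy,\qquad0<r'<r .
\end{equation}
By \eqref{cones} and H\"older's inequality, the limits $m_0^\pm(v)$ as $r\to0$ exist. The \emph{jump}
\[
\ell(v)=m_0^+(v)-m_0^-(v)
\]
is a linear functional on $W$ with
\begin{equation}\label{jump}
|\ell(v)|\le C\|\nabla v\|_{L^{\bar p(\cdot)}(D)},\qquad|\ell(v)|\le2\|v\|_\infty,\qquad\ell=0\ \text{ on }C^\infty(\overline D).
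\end{equation}
Let $\chi$ be a smooth cut-off function supported in $\{|y|<\frac14\}$ and equal to $1$ near $y=0$. Put
\[
\phi=\tfrac12\chi\max\big\{-1,\min\{1,y_2/|y_1|\}\big\}.
\]
Then $|\nabla\phi|\le C+C|y|^{-1}\one_{S_-}$. So $\phi\in W$ by \eqref{cones}, and $\ell(\phi)=1$.

{\bf (II) Test functions have no jump.} For $\ph\in\mathcal V$ put $\tilde\ph(t,x)=\ph(t,R_tx)$. Then $\tilde\ph(t)\in W$ for a.a.\ $t$. We claim that
\begin{equation}\label{nojump}
\ell(\tilde\ph(t))=0\quad\text{for a.a.\ }t\in(0,T).
\end{equation}
Write $m_r^\pm(t)=m_r^\pm(\tilde\ph(t))$. By \eqref{means} and \eqref{cones}, $m_r^\pm\to m_0^\pm$ in $L^1(0,T)$.

The segment used for $m_r^+$ at time $t$ and the one used for $m_r^-$ at time $t+2r$ occupy the same place in the fixed frame. So, writing $\ph$ in polar coordinates, we have for a.a.\ $r$ and $t$
\[
m_r^-(t+2r)-m_r^+(t)=\int_{-1/2}^{1/2}\int_t^{t+2r}\ph_t\big(\tau,\tfrac12+rs,t+r\big)\,d\tau ds .
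\]
Let $Z_r\subset Q_T$ be the tube $\{(\tau,\varrho,\vartheta):|\varrho-\frac12|<r,\ |\vartheta-\tau|<r\}$, with angles taken modulo $2\pi$. Its measure is at most $CTr^2$. Hence
\[
\int_0^{T-2r}|m_r^-(t+2r)-m_r^+(t)|\,dt\le\frac Cr\int_{Z_r}|\ph_t|\,dxd\tau\le C\sqrt T\,\|\ph_t\|_{L^2(Z_r)}\to0 .
\]
Since translations are continuous in $L^1$, we get $m_0^+=m_0^-$ a.e., which is \eqref{nojump}.

{\bf (III) Flows with prescribed jump.} We now work in the rotating frame, where $\mathbf a(\xi)=|\xi|^{\bar p-2}\xi$. On $W\times W$ consider the continuous form
\[
\mathfrak b(v,\psi)=\int_D\big(\mathbf a(\nabla v)\cdot\nabla\psi-\psi\,\partial_\vartheta v\big)\,dx .
\]
For $v\in W$ we have $\int_Dv\,\partial_\vartheta v\,dx=0$. Together with Young's inequality, this gives for $v,\psi\in W$
\begin{align}
\mathfrak b(v,v-\psi)-\mathfrak b(\psi,v-\psi)&=\int_D\big(\mathbf a(\nabla v)-\mathbf a(\nabla\psi)\big)\cdot\nabla(v-\psi)\,dx\ge0,\label{monotone}\\
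\mathfrak b(v,v-\psi)&\ge\frac12\int_D|\nabla v|^{\bar p}\,dx-C_\psi,\label{coercive}
\end{align}
where $C_\psi$ does not depend on $v$.

Let $X$ be either $W$ or one of the closed affine subspaces
\[
V_j=\{v\in W:\ell(v)=j\},\qquad j=0,1,2,\dots
\]
Put $X_0=X-X$, which is $W$ or $V_0$. Define an operator $\mathcal L_X$ in $L^2(D)$ as follows: $\mathcal L_Xv=h$ means that
\[
v\in X\quad\text{and}\quad\mathfrak b(v,\psi)=\int_Dh\psi\,dx\quad\text{for all }\psi\in X_0 .
\]
As $X_0$ contains $C^\infty(\overline D)$, this operator is single-valued. It is monotone by \eqref{monotone}.

By \eqref{monotone}, \eqref{coercive} and the Browder--Minty theorem in the reflexive space $X_0$, the operator $I+\lambda\mathcal L_X$ is onto for each $\lambda>0$. Thus $\mathcal L_X$ is maximal monotone. For $\psi\in X$, estimate \eqref{coercive} yields
\[
\|(I+\lambda\mathcal L_X)^{-1}\psi-\psi\|_2^2\le\lambda C_\psi .
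\]
Since $X$ is dense in $L^2(D)$, so is the domain of $\mathcal L_X$. Hence $-\mathcal L_X$ generates a continuous semigroup of contractions $\mathcal S_X(t)$ on $L^2(D)$. For $v_0$ in the domain of $\mathcal L_X$, the function $v(t)=\mathcal S_X(t)v_0$ is Lipschitz with values in $L^2(D)$, stays in the domain, and solves $v_t+\mathcal L_Xv=0$ for a.a.\ $t$; see \cite[Th\'eor\`eme 3.1]{B}.

We claim that for \emph{every} $v_0\in L^2(D)$ the function $v(t)=\mathcal S_X(t)v_0$ has the following properties.
\begin{enumerate}[leftmargin=0.9cm]
\item[(a)] $v(t)\in X$ for a.a.\ $t$, and for $\psi\in X$
\[
\|v(\tau)-\psi\|_2^2+\int_0^\tau\!\!\int_D|\nabla v|^{\bar p}\,dxdt\le\|v_0-\psi\|_2^2+2C_\psi\tau .
\]
\item[(b)] If $X=W$ or $X=V_0$, then $v$ satisfies the energy equality with exponent $\bar p$.
\item[(c)] If $0\le t_1<t_2\le T$ and $u(t,x)=v(t-t_1,R_{-t}x)$, then for all $\ph\in\mathcal V$
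\[
\int_Du\ph\,dx\,\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int_D\big(u\ph_t-|\nabla u|^{p-2}\nabla u\cdot\nabla\ph\big)\,dxdt .
\]
\end{enumerate}
Suppose first that $v_0$ lies in the domain of $\mathcal L_X$. Then (a) and (b) follow by testing with $v-\psi$ and with $v$, respectively. For (c), note that
\[
u_t(t,x)=(v_t-\partial_\vartheta v)(t-t_1,R_{-t}x)
\]
belongs to $L^{3/2}$, while $\ph\in L^3(Q_T)$ by \eqref{GN}. By \eqref{nojump}, $\tilde\ph(t)\in V_0\subset X_0$ for a.a.\ $t$. So $\tilde\ph(t)$ is an admissible test function, and
\[
\int_D\big(u_t\ph+|\nabla u|^{p-2}\nabla u\cdot\nabla\ph\big)\,dx=0\quad\text{for a.a.\ }t .
\]
Integration by parts in time gives (c).

For general $v_0$, take $v_0^n\to v_0$ with $v_0^n$ in the domain. The corresponding solutions $v^n$ converge to $v$ in $C([0,T];L^2(D))$. By homogeneity and compactness, for every $\eta>0$
\[
|\xi-\xi'|^{\bar p}\le\eta\big(|\xi|^{\bar p}+|\xi'|^{\bar p}\big)+C_\eta\big(\mathbf a(\xi)-\mathbf a(\xi')\big)\cdot(\xi-\xi').
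\]
Together with (a) and \eqref{monotone}, this implies
\[
\int_{Q_T}|\nabla v^n-\nabla v^m|^{\bar p}\,dxdt\le C\eta+C_\eta\|v_0^n-v_0^m\|_2^2 .
\]
So $\nabla v^n\to\nabla v$ in $L^{\bar p(\cdot)}(Q_T)$. Along a subsequence, $v^n(t)\to v(t)$ in $W$ for a.a.\ $t$. Hence (a)--(c) pass to the limit.

{\bf (IV) An unbounded solution with zero data.} Start with $t_0=0$ and $v(0)=0$. Define inductively
\[
v(t)=\mathcal S_{V_n}(t-t_{n-1})v(t_{n-1})\quad\text{for }t_{n-1}\le t\le t_n,\qquad n=1,2,\dots
\]
By continuity and (a), we can choose $0<t_n-t_{n-1}\le2^{-n-1}T$ so small that
\[
\sup_{t_{n-1}\le t\le t_n}\|v(t)-v(t_{n-1})\|_2+\int_{t_{n-1}}^{t_n}\!\int_D|\nabla v|^{\bar p}\,dxdt\le2^{-n}.
\]
Then $t_n\uparrow t_\infty\le T/2$, and $v(t)$ has a limit $v(t_\infty)$ in $L^2(D)$ as $t\uparrow t_\infty$. For $t\ge t_\infty$ put $v(t)=\mathcal S_{V_0}(t-t_\infty)v(t_\infty)$.

The function $u(t,x)=v(t,R_{-t}x)$ belongs to $\mathcal W$. Summing (c) over all the time intervals shows that it is a $\mathcal V$-solution of \eqref{model} with $u_0=0$. For a.a.\ $t\in(t_{n-1},t_n)$ we have $\ell(v(t))=n$, and hence $\|u(t)\|_\infty\ge n/2$ by \eqref{jump}. This proves (A).

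{\bf (V) Two solutions satisfying the energy equality.} Let $v(t)=\mathcal S_W(t)\phi$. By (a) with $\psi=\phi$ and Jensen's inequality, the averages $\tau^{-1}\int_0^\tau v\,dt$ are bounded in $W$ and converge to $\phi$ in $L^2(D)$ as $\tau\to0$. They therefore converge weakly in $W$, and
\[
\frac1\tau\int_0^\tau\ell(v(t))\,dt\to\ell(\phi)=1 .
\]
On the other hand, $\ell(\mathcal S_{V_0}(t)\phi)=0$ for a.a.\ $t$. So $\mathcal S_W(t)\phi\ne\mathcal S_{V_0}(t)\phi$ for some $t\in(0,T)$. Both semigroups consist of contractions, so the same is true with $\phi$ replaced by any smooth $u_0$ sufficiently close to $\phi$ in $L^2(D)$. By (b) and (c), the two flows give two different $\mathcal V$-solutions satisfying \eqref{energy}. This proves (B).

{\bf (VI) Higher dimensions.} For $N>2$, extend $p$ and the solutions constantly in $x_3,\dots,x_N$. If $\ph\in\mathcal V$, then by Jensen's inequality its average over these variables belongs to the planar space $\mathcal V$. So the extensions are again $\mathcal V$-solutions.
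\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Assume \eqref{osgood}. Then (i)--(iii) follow from Theorem \ref{thm:wellposed}.

For (iv), consider a continuous linear functional on $W^{1,p(\cdot)}(\Om)$ that vanishes on $C^\infty(\overline\Om)$. It has the form
\[
v\mapsto\into(J\cdot\nabla v+fv)\,dx\qquad\text{with }|J|,f\in L^{p'(\cdot)}(\Om),
\]
and it vanishes on all Lipschitz functions. Proposition \ref{prop:approx}, applied to time-independent functions, shows that it vanishes on every $v\in W^{1,p(\cdot)}(\Om)$ with $0\le v\le M$ for some $M$. These functions span a dense subspace, so the functional is zero. The Hahn--Banach theorem gives (iv).

If \eqref{osgood} fails, the solution in Theorem \ref{thm:counter}(A) violates (i), (ii) and (iii). The jump $\ell$, composed for $N>2$ with the average over $x_3,\dots,x_N$, is a nonzero continuous functional on $W^{1,\bar p(\cdot)}(\Om)$ that vanishes on $C^\infty(\overline\Om)$. So (iv) fails as well.
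\end{proof}

\end{document}
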